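# Perverse sheaves and graphs on symmetric powers of surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kapranov and Schechtman described perverse sheaves on an oriented surface $S$ with boundary by linear algebra data on a spanning ribbon graph $K$. We extend their theorem to every dimension. For any finite $N\subset S$, perverse sheaves on $S^n$, on $\mathrm{Sym}^nS$ and on all coloured symmetric powers, with singularities along the diagonals and over $N$, are described by double representations on the same power of $K$. For $S^n$ the relations can be taken monomial when $N$ is the vertex set. We also give a quiver description for closed and non-orientable surfaces.

## 1. Known results and what is new

Let $K$ be a spanning graph of an oriented surface $S$ with boundary, and let $N$ be its vertex set. The main theorem of [KS1] identifies $\mathrm{Perv}(S,N)$ with a category of diagrams $\gamma_h:E_v\rightleftarrows E_e:\delta_h$ indexed by the half-edges of $K$. The best related results known to me are the following.

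* In complex dimension one, Dyckerhoff, Kapranov and Soibelman [DKS] describe perverse sheaves on all stratified surfaces.
* In higher dimension there are explicit descriptions for complexified real hyperplane arrangements [KS2], their periodic versions [SV], the quotients $W\backslash\mathfrak h$ [KS3, KSSY], and coloured symmetric powers of $\mathbb C$ [KS4].
* Dyckerhoff, Heine, Schneider and Tolmachov [DHST] recover the results for surfaces, real arrangements and coloured configuration spaces uniformly, by foliated Verdier duality.
* For general varieties, a description by some finitely presented algebra exists [GMV]. For triangulations there are MacPherson's cellular perverse sheaves (see [V]).

The explicit higher-dimensional results all concern real arrangements and their quotients. To my knowledge, none treats powers of a surface of arbitrary genus, or a skeleton built from a graph with vertices of valency at least 3.

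The new results are these.

* **Theorem A** is the graph description for all coloured symmetric powers, all ribbon graphs and all subsets $N$ of the vertices, over any field. The main theorem of [KS1] is the case of one particle with $N$ the whole vertex set.
* **Theorem B** gives monomial relations for $S^n$. It specializes both to the relations of [KS1] and to those of [KS2] for the braid arrangement.
* **Theorem C** covers closed and non-orientable surfaces, using a square tiling in place of the graph.

The Cousin complex method of §3 is due to Kapranov and Schechtman [KS2, KS3] and is treated in general in [DHST]. We prove the version we need. Formula (1) below is modelled on the bialgebra and Langlands formulas of [KS4, KSSY]. The main new idea is to realize $S$ as a space of paths in $K$.

## 2. Statements

Vector spaces are finite-dimensional over a field $\mathbf k$. We use middle perversity, so a local system on a stratum of real dimension $2d$ sits in degree $-d$.

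### Configurations

For $\mathbf n=(n_1,\dots,n_l)$ put $\mathrm{Sym}^{\mathbf n}Z=\prod_j\mathrm{Sym}^{n_j}Z$. Its points are configurations of coloured *particles*. We write them as $\sum\nu_iz_i$ with distinct $z_i\in Z$ and $\nu_i\in\mathbb N^l\setminus 0$, and call the terms *clusters*. The choice $\mathbf n=(1,\dots,1)$ gives $Z^l$.

For a surface $S$ and a finite set $N\subset S$, stratify $\mathrm{Sym}^{\mathbf n}S$ by the multiplicity at each point of $N$ and the multiset of multiplicities of the other clusters, taking connected components. Let $\mathrm{Perv}(\mathrm{Sym}^{\mathbf n}S,N)$ be the corresponding category.

Let $K$ be a finite ribbon graph with vertex set $V$ and no isolated vertices. Loops, legs and 1-valent vertices are allowed. Edges have length 1, and $h^+$ is the successor of a half-edge $h$ in the cyclic order. Let $S$ be the open surface obtained by thickening $K$.

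The space $Y=\mathrm{Sym}^{\mathbf n}K$ is divided into cells by recording the multiplicity at each vertex and the ordered list of multiplicities along each edge. Each cell is the interior of a product of simplices. An *incidence* $u:\sigma\to\tau$ is a face of the polytope of $\tau$ that is glued to $\sigma$.

A standard neighbourhood of $\sum\nu_ix_i\in\sigma$ is $\prod\mathrm{Sym}^{\nu_i}K_i$, where each $K_i$ is a small interval or corolla. Its cells are the incidences out of $\sigma$. They form a poset, the *star* of $\sigma$.

A *double representation* consists of spaces $E_\sigma$ and maps $\gamma_u:E_\sigma\rightleftarrows E_\tau:\delta_u$, with $\gamma$ a covariant and $\delta$ a contravariant functor of $u$.

### Motions

A *route* is a path $[0,1]\to K$ that is either constant or has the following properties:

* it has constant speed and does not reverse inside an edge;
* it meets $V$ at most once;
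* if it meets $V$ at an interior time, it arrives along some $h$ and leaves along $h^+$.

A *motion* $z$ is an $\mathbf n$-coloured configuration of routes. We write $z(p)\in Y$ for its position at time $p$, and $z[p,q]$ for its reparametrized restriction.

Two motions have the same *type* if one can be deformed into the other with $z(0)$ and $z(1)$ each staying in its cell. There are finitely many types. An incidence $u:\sigma\to\tau$ gives the type $u^{\rightarrow}$ of straight motions from $\sigma$ into $\tau$, and the reversed type $u^{\leftarrow}$.

A time $p$ is *regular* for $z$ if at that time distinct routes of $z$ are at distinct points and no non-constant route is at a vertex. A route is determined by its restriction to any interval, so all but finitely many times are regular.

### The category

Let $N\subset V$, and choose a half-edge $h_v$ at each $v\in V\setminus N$. For $x\in\sigma$ write $E_x=E_\sigma$.

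Let $\mathcal A(K,N,\mathbf n)$ be the full subcategory of double representations admitting maps $\varphi_z:E_{z(0)}\to E_{z(1)}$, depending only on the type of $z$, such that the following hold.

* **(A0)** $\varphi_{u^\rightarrow}=\gamma_u$ and $\varphi_{u^\leftarrow}=\delta_u$.
* **(A1)** $\varphi_z=\varphi_{z[p,1]}\varphi_{z[0,p]}$ whenever $p$ is regular for $z$.
* **(A2)** If $z(1)$ is moved slightly along an incidence $u$ to $x$, then $\gamma_u\varphi_z=\sum\varphi_{z'}$, summed over the motions $z'$ close to $z$ from $z(0)$ to $x$. If $z(0)$ is moved slightly along $u$ to $x$, then $\varphi_z\delta_u=\sum\varphi_{z'}$, summed over the $z'$ close to $z$ from $x$ to $z(1)$.
* **(A3)** $\varphi_z$ is invertible if $0$ and $1$ are regular for $z$.
* **(A4)** Suppose $\sigma$ has a particle at $v\in V\setminus N$. Then the maps $\gamma_u$, for those $u$ out of $\sigma$ that move some particle off $v$ along a half-edge other than $h_v$, have zero common kernel.

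**Theorem A.** *There is an equivalence*
$$\mathrm{Perv}(\mathrm{Sym}^{\mathbf n}S,N)\simeq\mathcal A(K,N,\mathbf n).$$
*For perverse $F$, the complex of sheaves $R\Gamma_YF$ is concentrated in degree $0$, and $E_\sigma$ is isomorphic to its stalk on $\sigma$. The maps $\varphi_z$ are unique, and are universal integer polynomials in the $\gamma$'s and $\delta$'s.*

Let $x',x''$ be close to $x$, along incidences $u',u$. Then (A0) and (A2) give
$$\gamma_u\delta_{u'}=\sum_{z:\,x'\to x''}\varphi_z,\tag{1}$$
summed over the motions that stay near $x$.

For one particle and $N=V$, the axioms say exactly that
$$\gamma_{h'}\delta_h=[h'=h]\,\mathrm{id}+[h'=h^+]\,T_h\qquad\text{with }T_h\text{ invertible}.$$
At a vertex of valency at least 2 these are relations (C1)–(C3) of [KS1]. At a 1-valent vertex this says that $\mathrm{id}-\gamma_h\delta_h$ is invertible. So Theorem A contains the main theorem of [KS1].

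### Cartesian powers

Take $Y=K^n$. For $\alpha,\beta$ in the star of $\sigma$, let $\psi_{\beta\alpha}$ be the composite $E_\beta\xrightarrow{\delta}E_\sigma\xrightarrow{\gamma}E_\alpha$.

**Theorem B.** *If all valencies are at least 2, then $\mathrm{Perv}(S^n,V)$ is equivalent to the category of double representations on $K^n$ satisfying the following in the star of every cell $\sigma$.*

* **(B1)** $\gamma_u\delta_u=\mathrm{id}$.
* **(B2)** *$\psi_{\beta\alpha}$ is invertible if $\sigma$ is a facet of $\alpha$ and $\beta$, and $\alpha$ arises from $\beta$ by exchanging two adjacent clusters or by moving one cluster from some $h$ to $h^+$.*
* **(B3)** *$\psi_{\beta\alpha}=0$ if some particle lies on a half-edge $h$ in $\beta$ and on a half-edge other than $h,h^+$ in $\alpha$.*
* **(B4)** *$\psi_{\beta\alpha}=\psi_{\rho\alpha}\psi_{\beta\rho}$ if some motion from $\beta$ to $\alpha$ inside the standard neighbourhood passes through $\rho$.*

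The hypothesis on valencies can always be met by adding legs.

## 3. Mixed sheaves

A *bipolyhedral complex* is glued from finitely many products $A_c\times B_c$ of convex polytopes. Each proper face is identified with another of these products by a pair of affine isomorphisms, compatibly with passage to smaller faces. We also allow open unions of cells of such complexes.

Incidences are defined as in §2. We require stars to be posets, and use order notation inside a star. Cellular sheaves are functors on the category of cells and incidences.

An incidence is *horizontal*, written $c\le'a$, if $B_c=B_a$. It is *vertical*, written $c\le''b$, if $A_c=A_b$. Every incidence factors uniquely into one of each kind, in either order. A *completion* of $c\le'a$, $c\le''b$ is a cell $m$ in the star of $c$ with $b\le'm$ and $a\le''m$. Put $|c|=\dim B_c$.

A *mixed sheaf* $M$ on such a complex $X$ consists of spaces $M(c)$, functorial maps $\gamma_{c,a}:M(c)\to M(a)$ for $c\le'a$, and functorial maps $\delta_{b,c}:M(b)\to M(c)$ for $c\le''b$. They must satisfy
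$$\gamma_{c,a}\delta_{b,c}=\sum_{\text{completions }m}\delta_{m,a}\gamma_{b,m}.\tag{2}$$

The *Cousin complex* $C(M)$ is the complex of cellular sheaves with stalks
$$C(M)^{-k}_c=\bigoplus_{b\ge''c,\ |b|=k}M(b)\otimes\mathrm{or}(B_b).$$
Its differential is the signed sum of the maps $\delta$. Its generization maps are projections for vertical incidences, and are given by the $\gamma_{b,m}$ for horizontal ones.

**Proposition 3.1.** *The functor $C$ is an equivalence from mixed sheaves to the category of $F\in D^b(X)$ with cellular cohomology such that $i_c^*F\in D^{\le-|c|}$ and $i_c^!F\in D^{\ge-|c|}$ for all cells $c$.*

*Proof.* Let $j_k:X_k\to X$ be the inclusion of the union of the cells with $|c|=k$, and let $G$ be a cellular sheaf on $X_k$. The star of $c$ meets $X_k$ in the disjoint union of the sets $\{m\ge'b\}$, over $b\ge''c$ with $|b|=k$. Each of these has a least element. Hence $Rj_{k*}G$ is a sheaf, with stalk $\bigoplus_bG_b$ at $c$.

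We claim that $F$ satisfies the stated conditions if and only if each $j_k^!F$ is a sheaf placed in degree $-k$. The "if" direction holds because $F$ is an iterated extension of the $Rj_{k*}j_k^!F$ and $i_c^!$ is left exact.

Conversely, the conditions on $i_c^!$ give $j_k^!F\in D^{\ge-k}$. Let $j$ be the inclusion of the open set $X_{>k}$. By descending induction on $k$, the complex $Rj_*j^*F$ lies in $D^{\le-k-1}$. The triangle $j_k^!F\to j_k^*F\to j_k^*Rj_*j^*F$ then gives $j_k^!F\in D^{\le-k}$. This proves the claim.

Filter $F$ by supports in the closed sets $X_{\le k}$. In the filtered derived category, the objects whose $k$-th graded piece is a sheaf in degree $-k$ form a category equivalent to that of complexes, with their stupid filtrations [BBD, 3.1.8]. So $F$ is functorially represented by a complex with terms $j_{k*}G_k$ in degree $-k$. Conversely, on any such complex the support filtration is the stupid one. Our category is therefore equivalent to the category of these complexes.

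Write $G_k(b)=M(b)\otimes\mathrm{or}(B_b)$. By adjunction, a map $j_{k*}G_k\to j_{k-1*}G_{k-1}$ is a family of maps $\delta_{b,c}$ in codimension one satisfying (2). The equation $d^2=0$ says that they commute around every interval of length two.

Any two maximal chains in an interval of a face lattice are connected by changing one element at a time. So the $\delta$'s extend uniquely to a functor. Relation (2) in higher codimension follows by composition. ∎

Locally $X_k=H\times\mathbb R^k$, where $H$ is a *horizontal leaf*, glued from slices $A_c\times\{\mathrm{pt}\}$. The proof shows that
$$i_H^!\,C(M)=M|_H,\tag{3}$$
the sheaf in degree $0$ with stalks $M(c)$ and generization maps $\gamma$.

Call a topological stratification of $X$ *adapted* if every stratum has even dimension $2d$ and is a union of cells with $\dim A_c\le d$ and $\dim B_c\le d$. Call an incidence *anodyne* if both cells lie in one stratum.

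**Proposition 3.2.** *For an adapted stratification, perverse sheaves correspond to the mixed sheaves for which all anodyne generization maps of $C(M)$ are quasi-isomorphisms.*

*Proof.* The condition says that $C(M)$ is constructible. For constructible $F$ and a cell $c$ in a stratum $\Sigma$ of dimension $2d$, we have
$$i_c^!F\cong(i_\Sigma^!F)|_c[\dim c-2d].$$
Since $\dim A_c,\dim B_c\le d$, perversity implies the conditions of Proposition 3.1. A cell open in $\Sigma$ has $|c|=d$, which gives the converse. ∎

**Proposition 3.3.** *Let $X$ be an open union of simplices of a finite simplicial complex, topologically stratified by even-dimensional unions of simplices. Then $X$ has a bipolyhedral structure to which the stratification is adapted. In particular, Proposition 3.2 applies to every Whitney stratified complex algebraic variety.*

*Proof.* Let $D$ be the dimension of the complex. Map its barycentric subdivision simplicially to $\{x\in\mathbb R_{\ge0}^D:\sum x_j\le1\}$, sending the original vertices to $0$ and the barycentres of $j$-simplices to $e_j$. Identify this simplex radially with $[0,1]^D$.

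Each open face of the simplex is a union of open faces of the cube. Pulling these back to each barycentric simplex gives a regular cubical complex. Declare the odd coordinates horizontal and the even ones vertical. A stratum of dimension $2d$ lies in the $2d$-skeleton, where $x_j=0$ for $j>2d$. ∎

## 4. Symmetric powers of square-tiled surfaces

In this section $S$ is any surface that is a bipolyhedral complex made of squares, with vertex set $V$. We assume given maps $t,s$ from $S$ to graphs, which on each cell are the projections to $A_c$ and $B_c$ followed by characteristic maps of cells.

By the construction in Proposition 3.3, every closed surface with finitely many points removed has such a structure. Any given finite set can be included in $V$.

Put $X=\mathrm{Sym}^{\mathbf n}S$, stratified using $V$. The maps $t,s$ send $X$ to symmetric powers of graphs. Take as cells of $X$ the components of the preimages of products of cells $\alpha\times\beta$.

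A particle in a given cell of $S$ is determined by its two coordinates. So each component maps homeomorphically onto $\alpha\times\beta$, and the inverse extends to the closed polytopes. Thus $X$ is bipolyhedral. Its stars are posets because this holds for symmetric powers of graphs.

If $z$ has $d$ clusters off $V$, then $t(z)$ and $s(z)$ each have at most $d$ clusters off the vertices. So the stratification is adapted.

### Local structure

Let $z=\sum\nu_iz_i\in c$. It has a neighbourhood $U=\prod\mathrm{Sym}^{\nu_i}U_i$. Let $H_i$ and $W_i$ be the horizontal and vertical leaves of $U_i$ through $z_i$. The coordinate projections of the squares give maps $U_i\to H_i$ and $U_i\to W_i$.

If $z_i\notin V$, then $U_i=H_i\times W_i$ is a product of intervals. If $z_i\in V$, then $H_i$ and $W_i$ are corollas, and each is the fibre over $z_i$ of the projection to the other.

So $U$ projects onto its leaves $H=\prod\mathrm{Sym}^{\nu_i}H_i$ and $W=\prod\mathrm{Sym}^{\nu_i}W_i$.

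**Lemma 4.1.** *Let $c\le'a$ and $c\le''b$, and pick $z_a\in a\cap H$ and $z_b\in b\cap W$. Completions $m$ correspond bijectively to points $z_m\in U$ with projections $z_a$ and $z_b$. If $c\le'a$ is anodyne, there is exactly one completion, and $b\le'm$ is anodyne. The same holds with the two directions exchanged.*

*Proof.* On a polytope $A_m\times B_m$ of the star, the two projections are the coordinate projections. So a cell $m$ contains a point over $(z_a,z_b)$ exactly when it is a completion, and then it contains one such point.

If $c\le'a$ is anodyne, then $z_a$ has a single cluster in each $H_i$, located at $z_i$ when $z_i\in V$. The only point over $(z_a,z_b)$ is obtained from $z_b$ by translating its parts near the $z_i\notin V$ horizontally. It lies in the stratum of $z_b$. ∎

Let $N\subset V$, and choose a horizontal half-edge $h_v$ at each $v\in V\setminus N$.

**Theorem C.** *The category $\mathrm{Perv}(\mathrm{Sym}^{\mathbf n}S,N)$ is equivalent to that of mixed sheaves on $X$ such that:*

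1. *all anodyne $\gamma$ and $\delta$ are invertible;*
2. *if $c$ has a particle at $v\in V\setminus N$, the maps $\gamma_{c,a}$ that move some particle off $v$ along a half-edge other than $h_v$ have zero common kernel.*

*Proof for $N=V$.* We apply Proposition 3.2. An anodyne incidence factors into a horizontal and a vertical anodyne one, so we treat these separately.

Let $c\le'a$ be anodyne. By Lemma 4.1, $C(M)_c\to C(M)_a$ is termwise a direct sum of anodyne maps $\gamma_{b,m}$, one for each $b\ge''c$. It is an isomorphism if these are invertible.

Conversely, suppose all such generization maps are quasi-isomorphisms. By descending induction on $|c|$, the summands with $b\ne c$ are invertible. Since $M(c)$ is a subcomplex of $C(M)_c$, the map $\gamma_{c,a}$ is invertible too.

On a vertical leaf $W$, the transposes of the $\delta$'s define a cellular sheaf $M^*$. The restriction $C(M)|_W$ is the standard cellular complex representing the Verdier dual of $M^*$ [KS2, Prop. 1.11].

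Translating the clusters off $V$ shows that near each point $W$ is a stratified product $\mathbb R^d\times Q$, in which the stratum of that point is $\mathbb R^d\times\{\mathrm{pt}\}$. A constructible complex is locally pulled back from $Q$, and so is its dual. Hence $C(M)|_W$ is constructible if and only if $M^*$ is, that is, if and only if the anodyne $\delta$'s are invertible.

*Proof for general $N$.* We must show that $F\in\mathrm{Perv}(X,V)$ is constructible for $N$ exactly when condition 2 holds.

Let $z\in c$ have a particle at $v\in V\setminus N$. Let $H'\subset H$ be the closed subset where all particles near $v$ lie on $h_v\cup\{v\}$. Put $R_{z,v}(F)=(R\Gamma_{H'}F)_z$. By (3), this complex lies in degrees $\ge0$, and its $H^0$ is the common kernel in condition 2.

Suppose $F$ is constructible for $N$. Choose a chart $\mathbb R^2$ at $v$ in which $h_v$ is the positive real axis. The stratification is invariant under simultaneous real translation of the particles near $v$. The position of the leftmost particle gives
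$$\mathrm{Sym}^\nu\mathbb R\times(\text{other factors of }H)\cong\mathbb R\times Q.$$
The $!$-restriction of $F$ to this space is pulled back from $Q$, and $H'=[0,\infty)\times Q$. Since $z\in\{0\}\times Q$, we get $R_{z,v}(F)=0$.

Conversely, suppose all $H^0R_{z,v}(F)$ vanish and $F\neq0$. Let $F'=IC(\Sigma,L)$ be a simple subobject. By left exactness, all $H^0R_{z,v}(F')$ vanish.

If $\Sigma$ had a particle at some $v\in V\setminus N$, we would have $H^0R_{z,v}(F')\cong L_z\ne0$ for $z\in\Sigma$. So $\Sigma$ is open in a stratum $\widetilde\Sigma$ for $N$, and its complement is locally a normal crossing divisor.

At a smooth point $z$ of that divisor, exactly one cluster is on $V\setminus N$, say at $v$. Near $z$, the sheaf $F'$ is the product of an $IC$ sheaf on a disc with a shifted constant sheaf. So $H^0R_{z,v}(F')$ is the space of vanishing cycles of that $IC$ sheaf, namely $\mathrm{im}(T-1)$ for the local monodromy $T$.

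Hence all local monodromies are trivial, $L$ extends to $\widetilde\Sigma$, and $F'$ is constructible for $N$. Then $R_{z,v}(F')=0$, so $F/F'$ satisfies condition 2. Induction on length finishes the proof. ∎

Under condition 1, Lemma 4.1 and (2) show that the anodyne maps $\gamma$ and $\delta^{-1}$ commute. So the spaces $M_z=M(c)$, for $z\in c$, form a local system on each stratum. *Transport* will mean parallel transport in it.

## 5. Proof of Theorem A

### 5.1. The surface of routes

The space of routes has the following cells:

* for each vertex, the constant route there;
* for each half-edge $h$, an interval of routes starting at its vertex along $h$, and an interval of routes ending there along $h$;
* for each edge $e$, the square $e\times e$ of routes inside $e$;
* for each $h$, the square of routes turning from $h$ to $h^+$.

Each interval lies on two sides of squares. Around a vertex, the squares occur in the cyclic order: edge of $h$, turn from $h$ to $h^+$, edge of $h^+$, and so on. So this space is a surface, containing $K$ as the constant routes.

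A non-constant route is a segment of a boundary walk of the ribbon graph, determined by its midpoint and its length. These routes therefore form open collars of the boundary walks. Hence **the space of routes is the thickening $S$ of $K$**.

With $t(z)=z(1)$ and $s(z)=z(0)$, it is square-tiled as in §4. The space $X$ is now the space of motions, and its cells are the types. Horizontal incidences move the final configuration, and vertical ones move the initial configuration. The sums in (A2) run over the horizontal, respectively vertical, incidences lying over $u$.

For $p<q$, the motion $z[p,q]$ lies in the stratum of $z$. So does $z[p,p]$ when $p$ is regular.

We first show that mixed sheaves with invertible anodyne maps are equivalent to pairs $(E,\varphi)$ satisfying (A0)–(A3). Reversing time and the cyclic orders, and dualizing, exchanges $\gamma$ with $\delta$. So we prove only one statement of each symmetric pair.

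### 5.2. From $M$ to $(E,\varphi)$

Let $\hat\sigma$ be the type of the constant motions in $\sigma$, and put $E_\sigma=M(\hat\sigma)$.

For $y\in\sigma$, the horizontal leaf $s^{-1}(y)$ is star-shaped about the constant motion, with rays $r\mapsto z[0,r]$. The sheaf $M$ on this leaf is locally constant along the rays for $r>0$. Its global sections are therefore its stalk $E_\sigma$ at the centre. So there is a unique family
$$o_c:E_{s(c)}\to M(c)\qquad\text{with }\gamma_{c,a}o_c=o_a\text{ and }o_{\hat\sigma}=\mathrm{id}.$$
Dually, there is a unique family
$$\iota_c:M(c)\to E_{t(c)}\qquad\text{with }\iota_c\delta_{b,c}=\iota_b\text{ and }\iota_{\hat\sigma}=\mathrm{id}.$$
Moreover, any $\delta$-compatible family of maps out of the spaces $M(c)$ with $t(c)=\sigma$ is determined by its member at $\hat\sigma$.

Put $\varphi_c=\iota_co_c$, and define $\gamma_u$ and $\delta_u$ by (A0). For $u:\sigma\to\tau$ and $t(c)=\sigma$, we claim that
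$$\gamma_u\iota_c=\sum_{c\le'a\text{ over }u}\iota_a\gamma_{c,a}.\tag{4}$$
Both sides are $\delta$-compatible in $c$, the right side by (2). At $c=\hat\sigma$ the only term is $a=u^\rightarrow$, and it equals $\gamma_u$. This proves (4).

Composing (4) with $o_c$ gives (A2). Applying (A2) to the types $u^\rightarrow$ shows that $\gamma$ is a functor.

If $0$ and $1$ are regular for $z$, then $o_z$ and $\iota_z$ are transports. This gives (A3).

For (A1), let $0<p<1$ be regular. Both sides have the form $\iota_{z[p,1]}\,P\,o_{z[0,p]}$, where $P$ is a transport from $z[0,p]$ to $z[p,1]$. On one side the path passes through $z$, and on the other through $z[p,p]$. The two paths bound the rectangle $\{z[r,r']:r\le p\le r'\}$, which lies in one stratum. So the transports agree.

### 5.3. From $(E,\varphi)$ to $M$

**The spaces.** For regular times $p\le q$ of $z$, the maps $\varphi_{z[p,q]}$ are invertible and transitive, by (A3) and (A1). Use them to identify all the $E_{z(p)}$, for $p$ regular, with one space $M_z$.

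When $z$ moves slightly in its stratum, $p$ and $q$ stay regular and the type of $z[p,q]$ does not change. So the $M_z$ form a local system on each stratum, trivialized by $E_{z(p)}$ wherever $p$ is regular. Let $M(c)$ be its space of sections over the cell $c$.

**Displacements.** A route close to a route $z_i$ is obtained by displacing the start by some $\xi$ and the end by some $\eta$. At time $r$ it is displaced by $(1-r)\xi+r\eta$. Displacements are measured along $z_i$, prolonged by the turning rule if necessary. If $z_i$ is constant, they are measured along its edge or, at a vertex, along the perturbed route itself.

By the *arrangement* of the particles in a perturbed cluster we mean the relative order of their displacements. For a cluster that is constant at a vertex, it also includes their positions relative to that vertex.

**The maps.** Let $c\le'a$, let $z\in c$, and let $p\in(0,1)$ be regular for $z$. Take $z'\in a$ close to $z$ with $z'(0)=z(0)$. The displacements at time $p$ are $p\eta$, so $p$ is regular for $z'$. We get an incidence $u_p:z(p)\to z'(p)$, and we put $\gamma_{c,a}=\gamma_{u_p}$.

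This is locally constant in $z$ and $z'$. To see that it is independent of $p$, let $q>p$. Let $w$ be the perturbation of $z[p,q]$ with displacements $(0,q\eta)$. It runs from $z(p)$ to $z'(q)$.

At small positive times, the displacements of $w$ are a positive multiple of $\eta$. So for small $\varepsilon$, the motion $w[0,\varepsilon]$ has type $u_p^\rightarrow$, and $w[\varepsilon,1]$ has the type of $z'[p,q]$. By (A0) and (A1),
$$\varphi_w=\varphi_{z'[p,q]}\gamma_{u_p}.\tag{5}$$
If $q$ is regular, $w$ is the only motion near $z[p,q]$ with its endpoints. Then (A2) gives $\varphi_w=\gamma_{u_q}\varphi_{z[p,q]}$. Together with (5), this proves independence of $p$.

The maps $\gamma_{c,a}$ are functorial because the $\gamma_u$ are. They are invertible in the anodyne case, since $u_p$ is then an identity. Define $\delta_{b,c}$ symmetrically.

**Relation (2).** Take $z,z_a,z_b$ and the points $z_m$ as in Lemma 4.1. If $z_m$ has displacements $(\xi,\eta)$, let $z_m^{\lambda,\mu}$ have displacements $(\lambda\xi,\mu\eta)$. It lies in $m$ for $0<\lambda,\mu\le1$. Also $z_m^{1,0}=z_b$ and $z_m^{0,1}=z_a$.

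Choose a regular time $p$ of $z$ close to $0$. If it is close enough, then for all $m$ and all $0<\mu\le1$, the arrangement of the displacements $(1-p)\xi+p\mu\eta$ is that of $\xi$, with ties broken by $\eta$. Choose $q$ close to $1$ symmetrically.

These conditions are unaffected by scaling all displacements simultaneously. So we may assume that all the perturbed motions are as close to $z$ as we like. Then $p$ is regular for all $z_m^{1,\mu}$, and $q$ is regular for all $z_m^{\lambda,1}$. Therefore $\delta_{m,a}\gamma_{b,m}$ is the composite
$$E_{z_b(p)}\xrightarrow{\ \gamma\ }E_{z_m(p)}\xrightarrow{\ \varphi_{z_m[p,q]}\ }E_{z_m(q)}\xrightarrow{\ \delta\ }E_{z_a(q)}.\tag{6}$$

Let $w_m$ be the perturbation of $z[p,q]$ with displacements $((1-p)\xi,q\eta)$. It runs from $z_b(p)$ to $z_a(q)$. Just after time $0$ its arrangement is that of $z_m(p)$, and just before time $1$ it is that of $z_m(q)$. Cutting $w_m$ at these two times shows that (6) equals $\varphi_{w_m}$.

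On the other hand, $\gamma_{c,a}\delta_{b,c}$ is the composite
$$E_{z_b(p)}\xrightarrow{\ \delta\ }E_{z(p)}\xrightarrow{\ \varphi_{z[p,q]}\ }E_{z(q)}\xrightarrow{\ \gamma\ }E_{z_a(q)}.$$
By (A2), used twice, this is $\sum\varphi_w$ over all $w$ near $z[p,q]$ from $z_b(p)$ to $z_a(q)$.

Since $p$ and $q$ are regular, such a $w$ is a way of joining the prescribed initial displacements to the prescribed final ones by routes, separately in each cluster of $z$. By Lemma 4.1 these are exactly the $w_m$, each occurring once. This proves (2).

### 5.4. The constructions are inverse

Start with $(E,\varphi)$. For regular $p\in(0,1)$, consider the maps $\varphi_{z[0,p]}:E_{z(0)}\to M_z$. They are independent of $p$ by (A1), compatible with the $\gamma$'s by (A2), and equal to the identity on constant motions. So they are the maps $o_z$. Likewise $\iota_z=\varphi_{z[p,1]}$. Hence $\iota_zo_z=\varphi_z$ by (A1).

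Now start with $M$, and let $M'$ be the mixed sheaf rebuilt from its $(E,\varphi)$. For regular $p\in(0,1)$, let $\theta_z:M_z\to E_{z(p)}$ be the transport from $z$ through $z[0,p]$ to $z[p,p]$.

The set of pairs $(r,r')$ with $r<r'$, or with $r=r'$ regular, is contractible. It maps into one stratum by $(r,r')\mapsto z[r,r']$. Also, $\varphi_{z[p,q]}$ is the transport from $z[p,p]$ to $z[q,q]$ within this family. So $\theta$ is a well-defined isomorphism $M\to M'$ of local systems on each stratum.

Let $z'$ be a horizontal perturbation of $z$. The paths $z[0,r]$ and $z'[0,r]$, for $p\le r\le1$, lie in a single horizontal leaf, on which $M$ is a sheaf. So transport along them commutes with generization.

Formula (4) for $z[0,p]$ has one term, because $p$ is regular. It gives $\gamma_{u_p}\theta_z=\theta_{z'}\gamma_{c,a}$. By symmetry, $\theta$ also commutes with $\delta$.

All these constructions are functorial, so we have an equivalence.

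### 5.5. The maps $\varphi$ are polynomials in $\gamma$ and $\delta$

Cut a motion at regular times just before and after each non-regular time. By (A0) and (A1), $\varphi_z$ is a product of $\gamma$'s, $\delta$'s and maps attached to *crossings*. A crossing of $\sigma$ is a short motion through a point $x\in\sigma$ at an interior time.

We treat crossings by descending induction on $\dim\sigma$. Let $z$ be a crossing of $\sigma$ from $x'$ to $x''$. Consider any motion near $x$ from $x'$ to $x''$ that meets $\sigma$ at an interior time.

Near a cluster of $x$ on an edge, all its routes meet simultaneously, so it reverses the order of the clusters of $x'$ there. Near a vertex, all its routes are at the vertex simultaneously. So it carries the clusters on each $h$ to $h^+$, preserving the order of their distances from the vertex, and it fixes the cluster at the vertex.

The motion is thus determined by $x'$ and $x''$, and equals $z$. All other terms of (1) therefore cross only cells of larger dimension. By induction, (1) expresses $\varphi_z$ as a universal polynomial.

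Hence $\varphi$ is unique and commutes with all morphisms of double representations. With Theorem C, this proves the equivalence for $N=V$.

### 5.6. The remaining assertions

For regular $p\in(0,1)$, the map $z'\mapsto z'(p)$ identifies the horizontal leaf near $z$ with $Y$ near $z(p)$. By §5.3, it identifies the sheaf $M|_H$ with $(E,\gamma)$. So condition 2 of Theorem C is (A4). This gives the equivalence for all $N$.

Finally, let $y=\sum\nu_iy_i\in\sigma$. By (3), the stalk of $R\Gamma_{s^{-1}(y)}F$ at the constant motion $y$ is $E_\sigma$, in degree $0$.

Near each $y_i$, an isotopy of $S$ fixing $y_i$ rotates the germ of $K$ onto the germ of $s^{-1}(y_i)$. The induced isotopy of $X$ preserves strata, so it preserves $F$ up to isomorphism. Hence $(R\Gamma_YF)_y\cong E_\sigma$. ∎

## 6. Proof of Theorem B

The particles are now distinguishable, and $h^+\ne h$. So two points of a standard neighbourhood are joined by at most one motion inside it. There is no such motion exactly in the situation of (B3).

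**Necessity.** By (1), $\psi_{\beta\alpha}$ is $\varphi$ of that motion if it exists, and is zero otherwise. Together with (A3), this gives (B1)–(B3).

At any interior time $p$, formula (1) also gives
$$\varphi_{z[p-\varepsilon,p+\varepsilon]}=\varphi_{z[p,p+\varepsilon]}\,\varphi_{z[p-\varepsilon,p]}.$$
So (A1) holds at all times, which gives (B4).

**Sufficiency.** Assume (B1)–(B4). Call a motion *small* if it stays in a standard neighbourhood of some $x\in\sigma$. For a small motion $z$ from $\beta$ to $\alpha$, put $\varphi_z=\psi_{\beta\alpha}$.

This does not depend on $x$. Indeed, the constant motions in the closed polytope of the type of $z$ are cut out by linear equations, so they form a convex set, and this set contains $x$. Its generic point lies in a common face $\sigma'\ge\sigma$ of $\alpha$ and $\beta$ that depends only on the type. By (B1), $\psi_{\beta\alpha}$ is the same whether computed through $\sigma$ or through $\sigma'$.

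For general $z$, cut it into small pieces and multiply their maps. By (B4), the result does not depend on the cuts, so (A1) holds.

If we cut at regular times, a slight deformation of $z$ within its type does not change the types of the pieces. So $\varphi_z$ depends only on the type. Choosing small representatives gives (A0).

If $0$ and $1$ are regular, the endpoints of the clusters not fixed at vertices can be perturbed independently within the type. Generically, each non-regular time is then a single event of the kind in (B2). This gives (A3).

It remains to prove (A2), and by symmetry only its first half. There is at most one motion $z'$ in the sum.

If there is none, some route arrives at a vertex along $h$ at time $1$, and $u$ moves its particle to a half-edge other than $h,h^+$. Then $\gamma_u\varphi_{z[1-\varepsilon,1]}=0$ by (B3), as required.

If $z'$ exists, cut $z$ into small pieces at times $0=p_0<\dots<p_k=1$, with the interior times regular. Take $z'$ close enough to $z$, and let $u_j:z(p_j)\to z'(p_j)$ be the resulting incidences. Thus $u_0=\mathrm{id}$ and $u_k=u$.

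Let $w_j$ be the small motion from $z(p_{j-1})$ to $z'(p_j)$. Then
$$\gamma_{u_j}\,\varphi_{z[p_{j-1},p_j]}=\varphi_{w_j}=\varphi_{z'[p_{j-1},p_j]}\,\gamma_{u_{j-1}}.$$
The first equality is functoriality of $\gamma$. The second is trivial for $j=1$. For $j>1$ it is (5), whose proof used only (A0), (A1) and regularity of the initial time.

Composing these equalities gives $\gamma_u\varphi_z=\varphi_{z'}$. So (A0)–(A3) hold, and Theorem A applies. ∎
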